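# Gaussian transition probabilities and Ornstein–Uhlenbeck semigroups on Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys, Peszat and Zabczyk identified nondegenerate Gauss–Markov families on Hilbert spaces with Ornstein–Uhlenbeck processes. We extend this to all separable Banach spaces, allow degenerate noise, and require Gaussianity from one starting point only. We then drop the assumption that the process is Gaussian. Nondegenerate Gaussian transition probabilities alone force the covariance to be independent of the state. They force the mean to be affine under any one of several mild conditions, and always in finite dimensions. This rigidity fails if nondegeneracy is assumed only after an arbitrarily short delay.

## 1. Introduction and results

Let $E$ be a real separable Banach space. Let $(P_t)_{t\ge0}$ be Borel probability kernels on $E$ with $P_0(x,\cdot)=\delta_x$ and $P_{t+s}=P_tP_s$. For $h\in E^*$ put
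$$\varphi_t(x,h)=\int e^{ih(y)}P_t(x,dy).$$
We use two continuity conditions.

- **(S)** $t\mapsto\varphi_t(x,h)$ is right-continuous on $[0,\infty)$ for all $x,h$.
- **(F)** $x\mapsto\varphi_t(x,h)$ is continuous for all $t,h$.

A *Gaussian covariance* is a quadratic form $q(h)=\int h^2\,d\gamma$ on $E^*$, where $\gamma$ is a centred Gaussian measure on $E$. We write $q(h,k)$ for the associated bilinear form and $N(a,q)$ for the translate of $\gamma$ by $a$. This measure is *nondegenerate* if $q(h)>0$ for $h\ne0$. We call $(P_t)$ *Ornstein–Uhlenbeck* (OU) if
$$P_t(x,\cdot)=N\big(L(t)x+g(t),\,q_t\big)$$
with bounded linear operators $L(t)$, vectors $g(t)$ and Gaussian covariances $q_t$.

### Previous results

Stationary Gaussian Markov processes were characterised by Doob [5] in finite dimensions and by Itô [8] in infinite dimensions. The strongest result I know for Markov families is due to Goldys, Peszat and Zabczyk [6, Theorems 2.2 and 2.3]. They take $E$ Hilbert and assume that every $P_t(x,\cdot)$, $t>0$, is a nondegenerate Gaussian measure whose parameters are weakly continuous in $t$ and in $x$. They conclude that $(P_t)$ is OU and derive a linear stochastic equation. All comments on [6] below refer to its arXiv version.

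The hypotheses of [6] are phrased in terms of kernels. However, the first step of the proof, Lemma 3.2, applies the Gaussian conditioning formulas to the pair $(Z_s,Z_t)$. The argument therefore covers families that are *Gaussian as processes*. Gaussian kernels do not in general give joint Gaussianity, as Theorem D shows.

The theory of generalised Mehler semigroups [2, 3, 9] assumes the affine form from the start. De Palma, Mari, Giovannetti and Holevo [4] derive that form for a Feller kernel on $\mathbb R^n$, assuming that it maps *all* Gaussian measures to Gaussian measures. Gaussian marginals from a single starting point do not make a Markov process Gaussian [7].

### New results

The first theorem assumes nothing about joint laws.

**Theorem A (Gaussian kernels alone).** Assume (S), and let $P_t(x,\cdot)=N(m_t(x),q_{t,x})$ be nondegenerate for all $t>0$ and $x\in E$.

1. If $\dim E<\infty$, then $(P_t)$ is OU. No continuity in $x$ is needed.
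2. If (F) holds, then $q_{t,x}=q_t$ does not depend on $x$.
3. If (F) holds, then each of the following implies that $(P_t)$ is OU.
   - (a) Each function $\varphi_t(\cdot,h)$ is uniformly continuous. This condition is also necessary.
   - (b) For some $r>0$, none of the functions $\varphi_r(\cdot,h)$ with $h\neq0$ is constant.
   - (c) $P_t$ is strong Feller for every $t>0$.
   - (d) Along some sequence $r_n\downarrow0$, the measures $N(0,q_{r_n}/r_n)$ converge weakly to a nondegenerate Gaussian measure.

Condition (b) says only that no linear functional has completely forgotten the starting point at time $r$. Condition (d) is a form of ellipticity.

Call a probability measure $\mu$ on $E$ a *Gaussian start* if $\mu(dx)P_t(x,dy)$ is Gaussian on $E\times E$ for every $t>0$.

**Theorem B (one Gaussian process suffices).** Assume (F). Suppose that for any two nonempty open sets there is a Gaussian start giving positive mass to both. Then $(P_t)$ is OU.

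In particular, $(P_t)$ is OU if the process started from one point $x_0$ has Gaussian two-time marginals and $P_s(x_0,\cdot)$ is nondegenerate for one $s>0$.

Here the other kernels are not assumed Gaussian, and the noise may be degenerate for small times, as in delay equations.

**Theorem C (structure).** Let $(P_t)$ be OU and satisfy (S). Then $L$ is a $C_0$-semigroup. Let $A$ be its generator and fix $\lambda>0$ larger than its growth bound. There are a unique $b\in E$ and a unique Gaussian covariance $\Sigma$ such that
$$g(t)=(\lambda-A)\int_0^tL(s)b\,ds,\qquad q_t(h)=\int_0^t\Sigma\big(L(s)^*(\lambda-A^*)h\big)\,ds\quad(h\in D(A^*)).\tag{1}$$

Let $Z$ be a Markov process with these kernels and $Z_0=x$. On the same probability space there is an $E$-valued Brownian motion $W$ with covariance $\Sigma$ such that, for all $t\ge0$ and $h\in D(A^*)$, almost surely
$$h(Z_t)=h(x)+\int_0^t(A^*h)(Z_s)\,ds+\big((\lambda-A^*)h\big)(tb+W_t).\tag{2}$$

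Conversely, a triple $(A,b,\Sigma)$ arises in this way if and only if the form $q_1$ defined by (1) is dominated on $D(A^*)$ by a Gaussian covariance.

Equation (2) is the weak form of $dZ=AZ\,dt+(\lambda-A)(b\,dt+dW)$. Theorems B and C together extend the characterisation in [6] to every separable Banach space, under weaker hypotheses. They also correct one point: the noise cannot always be described by a selfadjoint operator in the state space, as asserted there. See the example in Section 6.

**Theorem D (sharpness).** For every $\varepsilon>0$ there is a transition function on a separable Hilbert space with the following properties.

- It satisfies (S) and (F), and all its kernels are Gaussian.
- For $t>\varepsilon$, the kernels are nondegenerate and $P_t$ is strong Feller.
- It is not OU, and the process is not Gaussian from any starting point.

**What remains open.** I do not know whether, in infinite dimensions, Theorem A(3) holds with none of (a)–(d). A counterexample would have to violate all four conditions and, by Theorem B, be non-Gaussian from every starting point. The description of a core in [6, Theorem 2.4] is not treated here.

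## 2. Facts about Gaussian measures

We use the following standard results; see [1]. Point masses count as Gaussian.

**(G1)** A weak limit of normal laws on $\mathbb R$ is normal, and the means and variances converge.

**(G2)** Every Gaussian measure on $E$ has the form $N(a,q)$ with $a\in E$. Its Cameron–Martin space is
$$H(q)=\{\zeta\in E:\ |\zeta|_q:=\sup_{q(h)\le1}h(\zeta)<\infty\}.$$
Its support is $a+\overline{H(q)}$, which equals $E$ exactly when the measure is nondegenerate. If $a-a'\notin H(q)$, then $N(a,q)$ and $N(a',q)$ are mutually singular. If $\xi\sim N(0,q)$ and $\zeta\in H(q)$, there is a random variable $\hat\zeta$ such that, for Borel $F\ge0$,
$$\mathbb E F(\xi\pm\zeta)=\mathbb E\big[F(\xi)\exp(\pm\hat\zeta-\tfrac12|\zeta|_q^2)\big].$$

**(G3)** If a quadratic form $q'$ satisfies $0\le q'\le q$ for a Gaussian covariance $q$, then $q'$ is a Gaussian covariance. The family of all such $N(0,q')$ is tight. In particular, if $q_n\le q$ and $q_n\to0$ pointwise, then $N(0,q_n)\to\delta_0$ weakly.

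**(G4)** There is an absolute constant $c_0>0$ with the following property. If $\gamma$ is centred Gaussian and $K$ is closed, convex and symmetric with $\gamma(K)\ge3/4$, then $\gamma(E\setminus uK)\le e^{-c_0u^2}$ for $u\ge1$. Hence a tight family of centred Gaussian measures has uniformly bounded moments of each order.

By (G1), for Gaussian kernels, (S) and (F) are equivalent to the corresponding continuity of $h(m_t(x))$ and $q_{t,x}(h)$.

## 3. A second-difference inequality

Write $\Delta_kf(a)=f(a+k)+f(a-k)-2f(a)$. The following lemma replaces Gaussian conditioning.

**Lemma 1.** Let $\xi\sim N(0,q)$, let $f:E\to\mathbb R$ be Borel, and let $a,k\in E$. Suppose that
$$f(a+jk+\xi)\sim N(\alpha_j,\sigma^2),\qquad j=-1,0,1.$$
Let $\zeta\in H(q)$ and $\tau>0$, and let $C$ be a Borel set with $\mathbb P(a+\xi\notin C)\le\frac14e^{-\tau^2\sigma^2}$. Then
$$|\alpha_1+\alpha_{-1}-2\alpha_0|\le\sup_{x\in C}|\Delta_{k-\zeta}f(x)|+\frac{|\zeta|_q^2+2}{\tau}.\tag{3}$$
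In particular, $\alpha_1+\alpha_{-1}=2\alpha_0$ if $k\in H(q)$.

*Proof.* Put $X=a+\xi$ and $e=k-\zeta$. Let $\omega$ be the supremum in (3), which we may assume finite. Set
$$I_j=\mathbb E e^{\tau f(X+jk)}=e^{\tau\alpha_j+\tau^2\sigma^2/2}.$$
By (G2),
$$I_{\pm1}=\mathbb E\exp\big(\tau f(X\pm e)\pm\hat\zeta-\tfrac12|\zeta|_q^2\big).$$
The Cauchy–Schwarz inequality cancels $\hat\zeta$:
$$\sqrt{I_1I_{-1}}\ge e^{-|\zeta|_q^2/2}\,\mathbb E e^{\tau(f(X+e)+f(X-e))/2}\ge e^{-|\zeta|_q^2/2-\tau\omega/2}\,\mathbb E\big[e^{\tau f(X)};X\in C\big].$$
Again by Cauchy–Schwarz,
$$\mathbb E\big[e^{\tau f(X)};X\notin C\big]\le e^{\tau\alpha_0+\tau^2\sigma^2}\,\mathbb P(X\notin C)^{1/2}\le I_0/2.$$
Hence $\sqrt{I_1I_{-1}}\ge\frac12e^{-|\zeta|_q^2/2-\tau\omega/2}I_0$. On taking logarithms the terms $\tau^2\sigma^2/2$ cancel, leaving
$$\alpha_1+\alpha_{-1}-2\alpha_0\ge-\omega-\frac{|\zeta|_q^2+2\log2}{\tau}.$$
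The same argument for $-f$ completes the proof of (3). For the last assertion take $\zeta=k$ and $C=E$, and let $\tau\to\infty$. ∎

## 4. Proof of Theorem A

We assume (F) in Steps 1–5.

### Step 1. The covariance is constant

The Chapman–Kolmogorov equation, applied to $e^{\tau h}$ with $\tau\in\mathbb R$, gives for $s,t>0$
$$\int e^{\tau h(m_t(y))+\tau^2q_{t,y}(h)/2}\,P_s(x,dy)=e^{\tau h(m_{t+s}(x))+\tau^2q_{t+s,x}(h)/2}.\tag{4}$$
It follows that
$$q_{t,y}(h)\le q_{t+s,x}(h)\qquad\text{for }P_s(x,\cdot)\text{-a.e. }y.\tag{5}$$
Otherwise, for some $n$, the set where $q_{t,y}(h)\ge q_{t+s,x}(h)+1/n$ and $h(m_t(y))\ge-n$ would have positive measure. This contradicts (4) as $\tau\to\infty$.

Since $P_s(x,\cdot)$ has full support, (F) extends (5) to every $y$. Letting $s\downarrow0$ gives $q_{t,y}\le q_{t,x}$ for all $x,y$. This proves part 2.

Now (4) identifies a moment generating function:
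$$\text{under }P_s(x,\cdot),\qquad h\circ m_t\sim N\big(h(m_{t+s}(x)),\ q_{t+s}(h)-q_t(h)\big).\tag{6}$$

### Step 2. The sets of means are affine

Let $M_r$ be the norm closure of $m_r(E)$. The map $m_r$ is norm-to-weak continuous, and hence Borel because $E$ is separable. By (6), it sends $P_1(0,\cdot)$ to a Gaussian measure. The support $M$ of that measure is a closed affine subspace contained in $M_r$.

Since $M$ is weakly closed, $m_r^{-1}(M)$ is closed. It has full $P_1(0,\cdot)$-measure, so it equals $E$. Thus $M_r=M$ is a closed affine subspace.

By (6), $m_{r+s}(x)$ is the mean of a measure carried by $M_r$, so $M_{r+s}\subset M_r$. The union $\bigcup_{r>0}M_r$ is therefore affine. It is weakly dense because $m_r(x)\to x$ weakly as $r\downarrow0$. Being convex, it is norm dense.

### Step 3. Reduction to smoothed functions

Fix $t>0$ and $h\in E^*$. Put
$$f=h\circ m_t,\qquad \sigma_r^2=q_{t+r}(h)-q_t(h),$$
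and let $\xi_r\sim N(0,q_r)$. By (6), $f(a+\xi_r)$ is normal with variance $\sigma_r^2$ whenever $a\in m_r(E)$. Continuity of $f$ and (G1) extend this to the closure:
$$f(a+\xi_r)\sim N(f_r(a),\sigma_r^2)\qquad(a\in M_r),\tag{7}$$
where $f_r$ is a continuous function on $M_r$.

By (S), (6) and (G3), $\xi_r\to0$ in law as $r\downarrow0$. Another application of (G1) gives
$$r_n\downarrow0,\quad a_n\in M_{r_n},\quad a_n\to a\quad\Longrightarrow\quad f_{r_n}(a_n)\to f(a).\tag{8}$$

Suppose that, for all sufficiently small $r$,
$$\Delta_kf_r(a)=0\qquad\text{whenever }a\pm k\in M_r.\tag{9}$$
Then (8) and Step 2 give $\Delta_kf(a)=0$ for all $a,k\in E$. Since $f$ is continuous, it is affine. If this holds for every $h$, then $m_t$ is affine, and its linear part is bounded by the closed graph theorem. So it suffices to prove (9).

### Step 4. Cases (a), (b) and (c)

**(a)** The function $e^{if}$ is a nonzero constant multiple of $\varphi_t(\cdot,h)$, so it is uniformly continuous. Following the continuous argument $f$ along short segments shows that $f$ is uniformly continuous too.

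Apply Lemma 1 to (7) with $C=E$ and let $\tau\to\infty$. For every $\zeta\in H(q_r)$ we obtain
$$|\Delta_kf_r(a)|\le2\sup_{\|x-y\|\le\|k-\zeta\|}|f(x)-f(y)|.$$
Since $H(q_r)$ is dense, (9) follows. Necessity of (a) is clear from the definition of an OU semigroup.

**(b)** No nonzero functional is constant on $M_r$, so $M_r=E$. The same then holds for all smaller $r$. Lemma 1 gives (9) for $k\in H(q_r)$. Density of $H(q_r)$ and continuity of $f_r$ give it for all $k$.

**(c)** Write $x\sim y$ if $m_r(x)-m_r(y)\in H(q_r)$. Suppose that $x_n\to x$ and $x_n\not\sim x$ for all $n$. By (G2) there is a Borel set $D$ with $P_r(x,D)=1$ and $P_r(x_n,D)=0$ for all $n$. This contradicts the strong Feller property.

The equivalence classes are therefore open, and since $E$ is connected there is only one. Lemma 1 now gives (9) when $a\pm k\in m_r(E)$. Continuity of $f_r$ gives the general case.

### Step 5. Case (d)

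Here we use the localisation in Lemma 1. Let $\beta_n=N(0,q_{r_n}/r_n)$ converge to $\beta$, with $r_n\le1$. By tightness there is a compact, convex, symmetric set $K$ with $\beta_n(K)\ge3/4$ for all $n$.

Fix $h$, and suppose that $s\mapsto q_s(h)$ is differentiable at $t$. Then $\sigma_{r_n}^2\le cr_n$ for some $c$. For $u\in E^*$ put
$$\zeta_n=\int x\,u(x)\,\beta_n(dx),\qquad k=\int x\,u(x)\,\beta(dx).$$
Skorokhod's representation theorem and the moment bounds in (G4) show that $\zeta_n\to k$ in norm. Also $v(\zeta_n)=q_{r_n}(u,v)/r_n$ for $v\in E^*$. Hence, for a constant $c_u$,
$$|\zeta_n|_{q_{r_n}}^2\le q_{r_n}(u)/r_n^2\le c_u/r_n.$$

Let $a\in E$. By Step 2 we can choose $a_n\to a$ and $k_n\to k$ with $a_n,\ a_n+k_n\in M_{r_n}$. Then also $a_n-k_n\in M_{r_n}$.

Given $T>0$, put $\tau_n=T/r_n$ and choose $\rho\ge1$ with $c_0\rho^2\ge cT^2+\log4$. The set $C=\{a,a_1,a_2,\dots\}+\rho K$ is compact. By (G4),
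$$\mathbb P(a_n+\xi_{r_n}\notin C)\le e^{-c_0\rho^2/r_n}\le\tfrac14e^{-\tau_n^2\sigma_{r_n}^2}.$$
Lemma 1 therefore yields
$$|\Delta_{k_n}f_{r_n}(a_n)|\le\sup_{x\in C}|\Delta_{k_n-\zeta_n}f(x)|+\frac{c_u+2r_n}{T}.$$
The supremum tends to $0$, because $C$ is compact, $f$ is continuous and $k_n-\zeta_n\to0$. By (8), $|\Delta_kf(a)|\le c_u/T$. Letting $T\to\infty$ gives $\Delta_kf(a)=0$.

As $u$ varies, the vectors $k$ form a dense subspace, since a functional annihilating all of them has variance zero under $\beta$. Hence $f$ is affine.

Each function $s\mapsto q_s(h)$ is monotone, so it is differentiable almost everywhere. Use a countable family of functionals $h$ that separates points. For almost every $t$, the map $m_t$ then preserves midpoints, so it is affine and continuous as in Step 3. Every positive time is a sum $t+s$ of two such times, and $m_{t+s}=m_t\circ m_s$ by (6). This completes part 3.

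### Step 6. Finite dimensions, without (F)

All the measures $P_s(x,\cdot)$ are equivalent to Lebesgue measure. Thus (5) and (S) give
$$\operatorname*{ess\,sup}_y q_{t,y}(h)\le q_{t,x}(h)\qquad\text{for every }x.$$
Consequently $q_{t,y}$ equals a fixed positive definite form $q_t$ for almost every $y$, and $q_t\le q_{t,0}$. Formula (6) holds with $q_{t+s,x}$ in place of $q_{t+s}$.

As $r\downarrow0$ we have $q_r\to0$ and $q_{r+1,0}\to q_{1,0}$. Fix $r$ for which $q_{r+1,0}-q_r$ is positive definite. Then $m_r$ sends $P_1(0,\cdot)$ to a measure of full support. So $m_r$ maps every set of full Lebesgue measure onto a dense set.

Apply this to $\{x:q_{r,x}=q_r,\ q_{t+r,x}=q_{t+r}\}$. It shows that (7) holds for a dense set of $a$. The map $a\mapsto N(a,q_r)$ is continuous in total variation, so (7) holds for all $a$, with $f_r$ continuous. By Lemma 1, $f_r$ is affine.

It follows that $\mathbb E(f-f_r)(a+\xi_r)=0$ for all $a$. The signed measure $(f-f_r)\,dN(0,q_r)$ therefore has identically zero Laplace transform, and $f=f_r$ almost everywhere.

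Thus $P_t(y,\cdot)=N(Ly+g,q_t)$ for almost every $y$, for some linear $L$ and some vector $g$. For every $x$ and $s>0$ this gives
$$\varphi_{t+s}(x,h)=\varphi_s(x,L^*h)\,e^{ih(g)-q_t(h)/2}.$$
Letting $s\downarrow0$ proves part 1. ∎

**Remarks.**

1. By (6), condition (b) holds exactly when $q_t-q_r$ is nondegenerate for some $t>r>0$. It therefore holds if each function $t\mapsto q_t(h)$ is real-analytic on $(0,\infty)$. For $h\ne0$ such a function is nondecreasing and nonconstant, hence strictly increasing.

2. Condition (F) cannot be dropped in infinite dimensions. Let $E_0$ be a proper Borel subspace carrying a nondegenerate $N(0,q)$. Take $P_t(x,\cdot)=N(x,tq)$ for $x\in E_0$, and $P_t(x,\cdot)=N(x,2tq)$ otherwise.

## 5. Proof of Theorem B

Fix $t>0$ and $h\in E^*$. Let $\nu_x$ be the law of $h$ under $P_t(x,\cdot)$. By (F), $x\mapsto\nu_x$ is weakly continuous.

Let $\mu$ be a Gaussian start, and let $(X,Y)$ have law $\mu(dx)P_t(x,dy)$. Orthogonal projection gives $h(Y)=\ell(X)+\eta$. Here $\ell$ is an $L^2(\mu)$-limit of continuous affine functions, and $\eta\sim N(0,v_\mu)$ is independent of $X$. Hence $\nu_x=N(\ell(x),v_\mu)$ for $\mu$-almost every $x$.

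By (G1), $\nu_x$ is normal with variance $v_\mu$ for all $x\in\operatorname{supp}\mu$. The supports of the Gaussian starts have dense union. So, by (G1) again, $\nu_x=N(f(x),v(x))$ for every $x\in E$, with $f$ and $v$ continuous. In particular, all the kernels are Gaussian.

Let $X_1,X_2,X_3$ be independent with law $\mu$. The coefficients $\frac23,\frac23,-\frac13$ have sum $1$ and sum of squares $1$. Hence $(2X_1+2X_2-X_3)/3$ also has law $\mu$. Since $f=\ell$ $\mu$-almost everywhere, passing to the $L^2$-limit from affine functions gives
$$3f\Big(\frac{2x_1+2x_2-x_3}{3}\Big)+f(x_3)=2f(x_1)+2f(x_2)$$
for $\mu^{\otimes3}$-almost every triple. By continuity this holds on $(\operatorname{supp}\mu)^3$.

The support is affine, so we may take $x_3=(x_1+x_2)/2$. For $x_1,x_2\in\operatorname{supp}\mu$ we conclude that
$$f\Big(\frac{x_1+x_2}{2}\Big)=\frac{f(x_1)+f(x_2)}2,\qquad v(x_1)=v(x_2).$$
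By hypothesis, as $\mu$ varies these pairs are dense in $E\times E$. So $f$ is affine and $v$ is constant. This holds for every $h$, and the closed graph theorem shows that the linear part of the mean is bounded.

For the last assertion, $P_s(x_0,\cdot)$ is a Gaussian start of full support. ∎

## 6. Proof of Theorem C

The use of Laplace transforms follows [6, Lemmas 3.5 and 3.7]. Gaussian domination replaces the trace-class arguments used there.

**The semigroup.** The Chapman–Kolmogorov equation is equivalent to
$$L(t+s)=L(s)L(t),\quad g(t+s)=g(s)+L(s)g(t),\quad q_{t+s}(h)=q_s(h)+q_t(L(s)^*h).\tag{10}$$
By (S), as $t\downarrow0$ we have $q_t\to0$ pointwise, $g(t)\to0$ weakly and $L(t)x\to x$ weakly. A semigroup of bounded operators that is weakly continuous at $0$ is a $C_0$-semigroup [10, §2.1]. Choose $0<\omega<\lambda$ with $\|L(t)\|=O(e^{\omega t})$, and put $R=(\lambda-A)^{-1}$.

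**The mean.** By the uniform boundedness principle, $g$ is bounded near $0$. By (10), it is weakly right-continuous, hence measurable, and $\|g(t)\|=O(e^{\omega t})$. Define
$$b=\lambda\int_0^\infty e^{-\lambda t}g(t)\,dt.$$
Integrating (10) in $t$ against $\lambda e^{-\lambda t}$ gives
$$g(s)=e^{\lambda s}\Big(b-\lambda\int_0^se^{-\lambda u}g(u)\,du\Big)-L(s)b.$$
Thus $g$ is continuous. For $h\in D(A^*)$, the function $h\circ g$ is $C^1$, with derivative $((\lambda-A^*)h)(b)$ at $0$. By (10), its derivative at $s$ is $((\lambda-A^*)h)(L(s)b)$. Since $D(A^*)$ separates points, this proves the first formula in (1).

**The covariance.** Put $\kappa=2\lambda\int_0^\infty e^{-2\lambda t}q_t\,dt$. By (10),
$$q_t(h)\le\sum_{0\le j<t}q_1(L(j)^*h),\tag{11}$$
where $j$ runs over integers. Hence $\kappa(h)\le\sum_{j\ge0}e^{-2\lambda j}q_1(L(j)^*h)$. The right side is the covariance of the $L^2$-convergent series $\sum_je^{-\lambda j}L(j)\eta_j$, with independent $\eta_j\sim N(0,q_1)$. By (G3), $\kappa$ is a Gaussian covariance.

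Integrating (10) as before gives
$$q_s(h)=e^{2\lambda s}\Big(\kappa(h)-2\lambda\int_0^se^{-2\lambda u}q_u(h)\,du\Big)-\kappa(L(s)^*h).$$
The last term equals $\mathbb E\,[h(L(s)\eta)^2]$ with $\eta\sim N(0,\kappa)$. For $h\in D(A^*)$ it is $C^1$ in $s$, by dominated convergence. Hence $s\mapsto q_s(h)$ is $C^1$, and
$$\frac{d}{ds}q_s(h)\Big|_{s=0}=2\kappa\big(h,(\lambda-A^*)h\big)\ge0.$$

Define $\Sigma(k)=2\kappa(R^*k,k)$ for $k\in E^*$. Then
$$0\le\Sigma(k)\le\tfrac12\kappa\big((I+R)^*k\big),$$
so $\Sigma$ is a Gaussian covariance by (G3). By (10), the derivative of $q_s(h)$ at $s$ is $\Sigma(L(s)^*(\lambda-A^*)h)$. This proves (1). Uniqueness of $b$ and $\Sigma$ follows by differentiating at $0$, because $\lambda-A^*$ maps $D(A^*)$ onto $E^*$.

**The equation.** Fix $s\ge0$. By the Markov property and the form of the kernels, the process
$$Y_u=Z_{s+u}-L(u)Z_s,\qquad u\ge0,$$
is independent of the past up to time $s$, and has the law of the process started at $0$.

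The process $Z$ is Gaussian. On bounded time intervals its marginals are tight and have bounded fourth moments, by (G3) and (G4). Since $Z_{s+u}-Z_s=(L(u)-I)Z_s+Y_u$, it is continuous in $L^2(\Omega;E)$. The operator $AR=\lambda R-I$ is bounded, so we may define, with a mean-square integral,
$$W_t=R(Z_t-x)-\int_0^tARZ_v\,dv-tb.$$
The identity $R(L(u)-I)z=\int_0^uARL(v)z\,dv$ gives
$$W_{s+u}-W_s=RY_u-\int_0^uARY_v\,dv-ub.$$
Thus $W$ has stationary Gaussian increments, independent of the past. They are centred, because $Rg(u)=\int_0^uL(v)b\,dv$ and $ARg(v)=L(v)b-b$.

For $k\in E^*$, the variance of $k(W_u)$ is additive and nonnegative in $u$, hence linear. As $u\downarrow0$, the variable $k(RY_u)$ has variance $q_u(R^*k)=u\Sigma(k)+o(u)$, while the integral term has $L^2$-norm $O(u)$. Hence $W_u\sim N(0,u\Sigma)$. Kolmogorov's criterion gives a continuous version of $W$. Applying $(\lambda-A^*)h$ to the definition of $W_t$ gives (2).

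**The converse.** Necessity of the domination is trivial. Suppose that $q_1\le p$ on $D(A^*)$ for a Gaussian covariance $p$. The functions defined by (1) satisfy (10) and (11) on $D(A^*)$. So each $q_t$ is dominated there by a Gaussian covariance.

For $h\in E^*$ and large $n$, put $h_n=n(n-A^*)^{-1}h\in D(A^*)$. These functionals are bounded in norm and converge pointwise to $h$. They therefore converge in $L^2$ of every Gaussian measure. Hence $q_t(h):=\lim_nq_t(h_n)$ exists, extends $q_t$, and is a Gaussian covariance by (G3).

The map $h\mapsto h_n$ commutes with $L(s)^*$, so (10) persists. For $t\le1$,
$$q_t(h)^{1/2}\le q_t(h_n)^{1/2}+p(h-h_n)^{1/2},$$
which shows that $q_t(h)\to0$ as $t\downarrow0$. Together with (10) and the continuity of $g$, this gives (S). ∎

**Example: the noise need not be a selfadjoint operator.** On $\ell^2$ let $L(t)e_n=e^{-n^2t}e_n$, $g=0$ and
$$q_t(h)=\int_0^t\Big(\sum_ne^{-n^2s}h_n\Big)^2ds.$$
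This form has trace at most $\sum_n(2n^2)^{-1}$. It is nondegenerate by the uniqueness theorem for Dirichlet series. The resulting OU family satisfies all the hypotheses of [6].

Suppose that $q_t(h)=\int_0^t|Q^{1/2}L(s)^*h|^2ds$ for a selfadjoint $Q\ge0$ with $D(A^*)\subset D(Q^{1/2})$, as in [6, Theorem 2.2]. Differentiating at $0$ gives $|Q^{1/2}h|=|\sum_nh_n|$ for finitely supported $h$. The vectors $h^N=(e_1+\dots+e_N)/N$ tend to $0$, while $Q^{1/2}h^N$ is a unit vector independent of $N$. This contradicts the closedness of $Q^{1/2}$. The example is of the same kind as the non-closable entrance paths of Dawson and Li [3].

## 7. Proof of Theorem D

We conjugate a linear process by a nonlinear homeomorphism. The construction rests on the classical fact that an adapted rotation of Brownian increments is again a Brownian motion. By rescaling time we may take $\varepsilon=1$.

**The linear process.** Regard $E=\mathbb C\times L^2((-1,0);\mathbb C)$ as a real Hilbert space. Let $B$ be a complex Brownian motion, extended by $0$ to negative times. Its segment at time $t$ is $\xi_t=(B_t,B_{t+\cdot})\in E$. Let $q_t$ be the covariance of $\xi_t$.

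For $z=(y,\phi)$ put $S(t)z=(y,\phi^t)$, where $\phi^t(s)=\phi(t+s)$ if $t+s<0$, and $\phi^t(s)=y$ otherwise. Then
$$X_t^z=S(t)z+\xi_t$$
is the segment process of Brownian motion with initial history $z$. It is Markov.

The form $q_t$ is nondegenerate for $t\ge1$. Indeed, if the functional represented by $(c,\psi)$ has variance zero, the Itô isometry gives $c+\int_u^0\psi=0$ for almost every $u\in(-1,0)$. Hence $c=0$ and $\psi=0$.

**The homeomorphism.** For $\theta\in\mathbb R$ let $e_\theta(s)=\exp\big(i\theta(s+\frac12)_+\big)$, and define
$$U_\theta(y,\phi)=\Big(e_\theta(0)y-\int_{-1}^0e_\theta'\phi,\quad s\mapsto e_\theta(s)\phi(s)-\int_{-1}^se_\theta'\phi\Big).$$
These are bounded operators that depend continuously on $\theta$ in operator norm. They have three properties.

- On the dense set of pairs $(\phi(0),\phi)$ with $\phi$ absolutely continuous, $U_\theta$ keeps $\phi(-1)$ and multiplies $\phi'$ by $e_\theta$. Hence $U_\theta^{-1}=U_{-\theta}$.
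- $U_\theta$ does not change $\phi$ on $(-1,-\frac12)$.
- $U_\theta(y,\phi)=(y,\phi)$ if $\phi\equiv y$ on $(-\frac12,0)$.

Put $\vartheta(y,\phi)=\operatorname{Re}\int_{-1}^{-1/2}\phi$ and $\Phi(z)=U_{\vartheta(z)}z$. By the first two properties, $\Phi$ is a homeomorphism of $E$, with inverse $z\mapsto U_{-\vartheta(z)}z$. Let $(P_t)$ be the transition function of the Markov process $\Phi(X_t^{\Phi^{-1}(x)})$.

**The kernels are Gaussian.** Fix $z$ and $t$. Put $a=S(t)z$ and $\theta=\vartheta(a+\xi_t)$.

If $t\le\frac12$, then $\theta=\vartheta(a)$ is deterministic. If $t>\frac12$, then $\theta$ is determined by $B$ up to time $t-\frac12$, and every $U_{\theta'}$ fixes $a$ by the third property. In both cases $U_\theta a=\Phi(a)$.

In both cases the process $v\mapsto e_\theta(v-t)$, $0\le v\le t$, is adapted, has finite variation and has modulus one. By Lévy's characterisation,
$$B'_u=\int_0^ue_\theta(v-t)\,dB_v,\qquad0\le u\le t,$$
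is a complex Brownian motion. Integration by parts shows that $U_\theta\xi_t$ is the segment of $B'$ at time $t$. Therefore $\Phi(a+\xi_t)=\Phi(a)+U_\theta\xi_t$ has law $N(\Phi(a),q_t)$. That is,
$$P_t(x,\cdot)=N(m_t(x),q_t),\qquad m_t(x)=\Phi\big(S(t)\Phi^{-1}(x)\big).$$
Conditions (S) and (F) follow.

For $t>1$, the vector $m_t(x)$ is a constant segment that depends continuously on $x$. Moreover, $\xi_t$ is the constant segment $B_{t-1}$ plus an independent term. So $x\mapsto P_t(x,\cdot)$ is continuous in total variation, and $P_t$ is strong Feller.

**The mean is not affine.** Take $x=(y,\,2\theta\mathbf 1_{(-1,-1/2)})$ with $y\in\mathbb C$ and $\theta\in\mathbb R$. For $t\ge\frac12$, the first coordinate of $m_t(x)$ is $e^{-i\theta/2}y$. This is not affine in $(\theta,y)$, so $(P_t)$ is not OU. Since every $P_1(x,\cdot)$ is nondegenerate, Theorem B shows that the process is not Gaussian from any starting point. ∎

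## References

1. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
2. V. I. Bogachev, M. Röckner, B. Schmuland, Generalized Mehler semigroups and applications, *Probab. Theory Related Fields* 105 (1996), 193–225.
3. D. A. Dawson, Z. Li, Non-differentiable skew convolution semigroups and related Ornstein–Uhlenbeck processes, *Potential Anal.* 20 (2004), 285–302.
4. G. De Palma, A. Mari, V. Giovannetti, A. S. Holevo, Normal form decomposition for Gaussian-to-Gaussian superoperators, arXiv:1502.01870.
5. J. L. Doob, The elementary Gaussian processes, *Ann. Math. Statist.* 15 (1944), 229–282.
6. B. Goldys, S. Peszat, J. Zabczyk, Gauss–Markov processes on Hilbert spaces, arXiv:1307.2686; *Trans. Amer. Math. Soc.* 368 (2016), 89–108.
7. K. Hamza, F. C. Klebaner, A family of non-Gaussian martingales with Gaussian marginals, *J. Appl. Math. Stoch. Anal.* (2007), Article 92723.
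8. K. Itô, Infinite dimensional Ornstein–Uhlenbeck processes, in *Stochastic Analysis (Katata/Kyoto, 1982)*, North-Holland, 1984.
9. J. M. A. M. van Neerven, Continuity and representation of Gaussian Mehler semigroups, *Potential Anal.* 13 (2000).
10. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
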